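\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\J}{\mathcal J}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Existence of finite-amplitude discrete breathers\\ in a mechanical metamaterial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an infinite chain of pairs of rigid crosses joined by flexible hinges, a system in which discrete breathers have so far been found only numerically. For small bending stiffness, we prove that exponentially localized breathers exist at every frequency between an explicit lower bound and the optical band. For the experimental geometry, inertia and shear stiffness, this is the whole nonresonant part of the gap. We obtain site-centered and bond-centered solutions of finite amplitude, and we find their core angle and energy-frequency relation in closed form as the bending stiffness vanishes. The proof is quantitative: at the experimental bending stiffness it covers all frequencies from $1.35$ to the band edge $1.579$. We also prove that breathers cannot bifurcate from the $k=\pi$ lower edge of the optical band.
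\end{abstract}

\section{Introduction}
Flexible mechanical metamaterials owe much of their nonlinear response to large rotations of stiff elements connected by soft ones \cite{Bertoldi17}. A well-studied example is the chain of cross-shaped units built and modeled by Deng et al.\ \cite{Deng18}. Its parameters are an inertia ratio $\alpha$, the shear and bending stiffnesses $K_s$ and $K_\theta$, and the offset angle $\phi_0$ of the hinges.

Duran, Cuevas-Maraver, Kevrekidis and Vainchtein \cite{Duran22} computed discrete breathers (DBs), that is, localized time-periodic motions, in such a chain of 200 pairs. Their first example uses the experimentally motivated values
\begin{equation}\label{eq:exp}
\alpha=1.8,\qquad K_s=0.02,\qquad K_\theta=1.5\times10^{-4},\qquad \phi_0=26^\circ ,
\end{equation}
for which they followed a branch through the nonresonant frequency interval $1<\omega<1.579$. In a second example the optical band has its minimum at $k=\pi$. There they observed that the amplitude does not seem to vanish at the band edge. Later work derived nonlinear Schr\"odinger approximations for the aligned chain, $\phi_0=0$, by formal expansions \cite{Demiquel22,Demiquel24}. We know of no existence proof for DBs in this system.

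The established methods do not reach these solutions. Continuation from an anticontinuum limit \cite{MacKay94,Livi97,Aubry98} requires weak coupling or a large mass ratio. Center manifold reduction \cite{James04} gives small solutions near a band edge. The variational method of \cite{AKK01} treats convex potentials and frequencies above the spectrum, and the computer-assisted proofs of \cite{Arioli19} concern individual solutions of Fermi-Pasta-Ulam chains. In the present system the coupling is strong, the potential is neither convex nor even, and the frequency lies between two bands.

Here we prove that for small $K_\theta$ the infinite chain has a DB at every frequency in an explicit interval that ends at the optical band (Theorem~\ref{th:gap}). With $\alpha$, $K_s$ and $\phi_0$ as in \eqref{eq:exp}, this is the whole nonresonant interval. With $K_\theta$ also as in \eqref{eq:exp}, we obtain every frequency from $1.35$ to the band edge (Theorem~\ref{th:exp}). The solutions are not small. As $K_\theta\to0$ at fixed $\omega$, there are site-centered and bond-centered DBs whose core turns from $\phi_0$ to $\arcsin(\omega/2\alpha)$, and we determine their energy to leading order (Theorem~\ref{th:law}). We also prove the observation of \cite{Duran22} about the $k=\pi$ edge, with no smallness assumption on the stiffnesses (Theorem~\ref{th:threshold}).

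The mechanism is that of Kapitza's pendulum \cite{Kapitza51}. An oscillating axial force exerts a mean torque that aligns the crosses. Alignment lowers the local optical frequency, which traps the oscillation. We use a linking argument \cite{Rabinowitz86} on rings of growing length, as was done for gap solitons in \cite{Pankov06}. The linking geometry is available only after the action is penalized. The main work is to show that the penalties are inactive, and for this we derive an inequality for the mean torque that needs no separation of time scales.

Sec.~\ref{sec:form} presents the model, and Sec.~\ref{sec:disp} treats the linear spectrum and the threshold. An existence criterion is proved in Sec.~\ref{sec:crit} and applied in Sec.~\ref{sec:gap}. Open questions are collected in Sec.~\ref{sec:concl}.

\section{Problem formulation}\label{sec:form}
Let $u_n$ and $\theta_n$ be the dimensionless displacement and rotation of the $n$th pair. We write $s=\sin\phi_0$ and $c=\cos\phi_0$, and we assume $0<\phi_0<\pi/4$ and $0<K_\theta\le K_sc^2$. Let $\nabla v_n=v_{n+1}-v_n$ and $\Delta v_n=v_{n+1}-2v_n+v_{n-1}$, and set
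\begin{gather*}
\psi_n=\phi_0+\theta_n,\qquad y_n=\sin\psi_n,\qquad g_n=c-\cos\psi_n,\\
D_n=2c\nabla u_n+g_n+g_{n+1},\qquad f_n=D_n+D_{n-1}.
\end{gather*}
Thus $D_n$ is proportional to the axial force in a hinge. The shear and bending energy is
\[
V(\psi)=\frac{K_s}{2}\sum_n(\nabla y_n)^2+\frac{K_\theta}{2}\sum_n\big[(\theta_n+\theta_{n+1})^2+2\theta_n^2\big].
\]
The equations of motion and the energy $H$ of \cite{Deng18,Duran22} take the form
\begin{gather}
2c\,\ddot u_n=D_n-D_{n-1},\qquad \alpha^{-2}\ddot\theta_n=-f_ny_n-\partial_nV,\label{eq:eom}\\
2c^2H=\sum_n\Big(2c^2\dot u_n^2+\frac{\dot\theta_n^2}{2\alpha^2}+\frac{D_n^2}{2}\Big)+V,\label{eq:H}
\end{gather}
where $\partial_nV=-K_s\cos\psi_n\,\Delta y_n+K_\theta(\Delta\theta_n+6\theta_n)$. By a DB of frequency $\omega$ we mean a nonconstant finite-energy solution on $\mathbb Z$ with minimal period $2\pi/\omega$.

We rescale time so that the period is $2\pi$ and put $\lambda=\omega^2$, $\mu=\omega^2/\alpha^2$. Time averages are denoted by $\av{\cdot}$, and $\|v\|=\av{v^2}^{1/2}$. For sequences we write $(v,w)=\sum_n\av{v_nw_n}$ and $|v|_r=(\sum_n\av{|v_n|^r})^{1/r}$. For a DB, $\av{D_n}$ is independent of $n$ and hence zero. Therefore
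\begin{equation}\label{eq:red}
\mu\ddot\theta_n+f_ny_n+\partial_nV=0,\qquad \lambda\ddot f-\Delta f=\lambda(4+\Delta)\ddot g,\qquad \av{f_n}=0 .
\end{equation}
Conversely, let $1<\omega<2$ and let $(\theta,f)$ solve \eqref{eq:red}. Define $D_n$ as the periodic solution of
\[
\lambda\ddot D_n+4D_n=f_n+f_{n+1}+\lambda(\ddot g_n+\ddot g_{n+1}).
\]
Then $D_n+D_{n-1}=f_n$. The relations $2c\lambda\ddot u_n=D_n-D_{n-1}$ and $2c\av{\nabla u_n}=-\av{g_n+g_{n+1}}$ now give a solution of \eqref{eq:eom}. If $\theta$ and $f$ decay exponentially in $n$, so do the strains and velocities.

Finally, a decaying or spatially periodic solution of $V'(\psi)=0$ with $|\psi_n|<\pi/2$ has $\theta=0$. Indeed, $\theta_n\partial_nV\ge2K_\theta\theta_n^2$ at a site where $|\theta_n|$ is largest.

\section{Dispersion relation and amplitude threshold}\label{sec:disp}
The Hessian $A$ of $V$ at $\theta=0$ has the symbol $A(k)=6K_\theta+4(K_sc^2-K_\theta)\sin^2\frac k2$. The acoustic and optical branches $\omega_\mp(k)$ are the zeros of
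\begin{equation}\label{eq:P}
\begin{split}
P(k,\omega)&=\big(\lambda-4\sin^2\tfrac k2\big)(\mu-A)-4s^2\lambda\cos^2\tfrac k2\\
&=-\lambda\cos^2\tfrac k2\,(4s^2+A-\mu)-(4-\lambda)\sin^2\tfrac k2\,(\mu-A).
\end{split}
\end{equation}
The second form shows that $P<0$ in the gap $\omega_{\rm ac}<\omega<\omega_{\rm op}$ found in \cite{Duran22}, where
\[
\omega_{\rm ac}=\alpha\sqrt{A(\pi)},\qquad \omega_{\rm op}=\min\{2,\omega_+(0)\},\qquad \omega_+(0)=\alpha\sqrt{4s^2+6K_\theta}.
\]
When $\omega_+(0)>2$, the next lemma includes the band edge $\omega=2$ itself.

\begin{lemma}\label{lem:lin}
Let $\omega_{\rm ac}<\omega<\omega_+(0)$, $\omega\le2$ and $2\omega>\max\omega_+$.

(i) There is $\eta>0$ such that every solution of \eqref{eq:red} with $\sup|\theta_n(t)|\le\eta$, on a ring of any length or square summable on $\mathbb Z$, is zero. One value of $\eta$ serves for a compact set of such $\omega$.

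(ii) If $\omega<2$, every solution with $\max_t|\theta_n|+\|f_n\|\to0$ as $|n|\to\infty$ decays exponentially.
\end{lemma}

\begin{proof}
Put $r=g-s\theta$ and $r'=(s-y)f+A\theta-V'(\psi)$. For the time harmonic $j\ne0$ and the wave number $k$, system \eqref{eq:red} gives
\begin{align*}
P(k,j\omega)f&=4j^2\lambda\cos^2\tfrac k2\,\big[(j^2\mu-A)r-sr'\big],\\
P(k,j\omega)\theta&=4sj^2\lambda\cos^2\tfrac k2\;r-\big(j^2\lambda-4\sin^2\tfrac k2\big)r' .
\end{align*}
For $|j|\ge2$, $P(k,j\omega)$ is at least a positive multiple of $j^4$. For $|j|=1$, \eqref{eq:P} gives
\[
|P|\ge\min\{4s^2+6K_\theta-\mu,\ \mu-A(\pi)\}\,\big[\lambda\cos^2\tfrac k2+(4-\lambda)\sin^2\tfrac k2\big].
\]
The bracket dominates both $\lambda\cos^2\frac k2$ and $|\lambda-4\sin^2\frac k2|$. Hence all the multipliers taking $(r,r')$ to $(\theta,f)$ are uniformly bounded.

Let $\vt=\theta-\av\theta$. If $\sup|\theta|\le\eta$, the oscillating parts of $r$ and $r'$ have norm $O(\eta)(|\vt|_2+|f|_2)$. For small $\eta$, Parseval's identity forces $\vt=f=0$. Then $V'(\psi)=0$, so $\theta=0$.

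If $\omega<2$, the multipliers are analytic and bounded in a strip $|\mathrm{Im}\,k|\le2\nu$, uniformly in $j$. So is $1/A(k)$, which handles $j=0$. Thus $X_n=\|\theta_n\|+\|f_n\|$ obeys $X_n\le\sum_l e^{-2\nu|n-l|}\varepsilon_lX_l$, with $\varepsilon_l\to0$ as $|l|\to\infty$. Multiply by $e^{\nu\min(|n|,n_0)}$, take the supremum, and absorb the terms with large $|l|$. Letting $n_0\to\infty$ proves (ii).
\end{proof}

\begin{theorem}\label{th:threshold}
Suppose that $\omega_+(0)>2$, so that the bottom of the optical band is $\omega_+(\pi)=2$. Let $\max\{\omega_{\rm ac},\frac12\max\omega_+\}<\omega_1<2$. There is $\eta>0$ such that every DB with frequency in $[\omega_1,2]$ satisfies $\sup|\theta_n(t)|>\eta$ and $H>K_\theta\eta^2/(2c^2)$.
\end{theorem}

\begin{proof}
If $\theta=f=0$, then $D_n=(-1)^nD_0$ vanishes because the energy is finite, and the solution is constant. Now apply Lemma~\ref{lem:lin}(i) and $V\ge K_\theta\sum\theta_n^2$.
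\end{proof}

The theorem applies with $\omega_1=1.57$ to the example $\alpha=5$, $K_s=0.02$, $K_\theta=0.01$, $\phi_0=10^\circ$ of \cite{Duran22}. The band edge mode $u_n\propto(-1)^n\cos2t$, $\theta=0$, solves \eqref{eq:eom} at every amplitude. Thresholds for partially isochronous edge modes were predicted by a perturbative analysis in \cite{Dorignac05}.

\section{An existence criterion}\label{sec:crit}
We look for solutions that are even in time. With $q=\sqrt2\cos t$, an even function splits as $v=\av v+v^1q+v^h$, where $v^h$ contains the harmonics $j\ge2$. We write
\begin{gather*}
\psi_n=a_n+\vt_n,\qquad a_n=\av{\psi_n},\qquad z_n=\sin a_n,\qquad d_n=s-z_n,\\
b_n=\vt_n^1,\qquad e_n=\|\dot\vt_n^h\|,\qquad \beta_n^2=\|\dot\vt_n\|^2=b_n^2+e_n^2,\qquad B^4=\sum\beta_n^4,\qquad E^2=\sum e_n^2 .
\end{gather*}
In this section $K_\theta\le K_s/100$. We fix numbers $\beta$ and $a_\pm$ such that
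\begin{equation}\label{eq:box}
0<\beta\le\tfrac1{20},\qquad \delta:=\pi\beta/\sqrt3,\qquad 3\delta\le a_-<\phi_0<a_+\le\tfrac\pi4-\delta ,
\end{equation}
and consider configurations with $a_n\in[a_-,a_+]$ and $B\le\beta$. Put $y_+=\sin(a_++\delta)$, $\bar K=4.2K_s$ and $\tilde K(\psi)=K_s\cos\psi-K_\theta/\cos\psi$. The estimates below produce the constants
\begin{gather*}
M=\mu-y_+^2-\frac{\bar K}4,\qquad L=(1.2+8K_s)y_++\frac{0.43(\mu+\bar K)}{\sin a_-},\\
\gamma=\frac{L^2}{2M}+0.72+1.24(\mu+\bar K)+19K_s,\\
\kappa=\frac{\mu\cos(a_++\delta)-6K_s}{K_s}\,\min_{a_-\le a\le a_+}\frac{\sin a}{\cos a\,\sin^2(a+\delta)+3\beta^2},\\
m=\frac{6K_\theta}{c\,\tilde K(a_++\delta)},\qquad G_0=\frac1{\sqrt{m^2+4m}},\qquad K_*=\frac{6K_\theta}{m\cos^2a_-}.
\end{gather*}
Let $V_-$ be the infimum of $V(a)$ over sequences $a:\mathbb Z\to[a_-,a_+]$ with $a_0=a_-$.

A \emph{trial pair} consists of finitely supported sequences $d^*$ and $\sigma^*$ with $0\le d^*_n<s-\sin a_-$. For such a pair let $z^*=\sin a^*=s-d^*$, $p^*_n=\sigma^*_n+\sigma^*_{n-1}$, and
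\begin{gather*}
V^*=\tfrac12K_s|\nabla d^*|_2^2+3K_\theta|a^*-\phi_0|_2^2,\qquad M'=M-10K_sy_+\beta,\\
\mu'=\mu-6K_\theta-K_ss|\Delta d^*|_\infty-(0.1+10K_sy_+)\beta-3.1y_+^2\beta^2/M',\\
Q=\frac{|\nabla\sigma^*|_2^2}{2\lambda}-\frac{|\sigma^*|_2^2}{2}+\frac{|z^*p^*|_2^2}{2\mu'}
+\frac{K_s|\nabla(z^*p^*\cos a^*)|_2^2}{2\mu'(\mu'-4K_s)}+\Big(\frac\beta{100}+\frac{0.16\beta^2}{M'}\Big)|p^*|_2^2 .
\end{gather*}
We call the pair \emph{binding} if $M'>0$, $\mu'>4K_s$ and $Q<0$. Roughly, this says that the deformation $a^*$ pulls an optical mode below $\omega$. A binding pair remains binding when $\omega$ increases.

\begin{proposition}\label{prop}
Let $1<\omega<\omega_{\rm op}$ and $\kappa>0$. Suppose that a binding trial pair satisfies
\begin{equation}\label{eq:crit}
V^*+\gamma\beta^4<\min\big\{V_-,\ \tfrac12K_*G_0\kappa^2\beta^4\big\}.
\end{equation}
Then there is an exponentially localized DB of frequency $\omega$ with $a_-\le a_n\le\phi_0$, $B\le\beta$ and $V(a)\le V^*+\gamma\beta^4$.
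\end{proposition}

The proof occupies the rest of this section. We first record some elementary bounds. Fourier series give
\begin{equation}\label{eq:el}
\begin{gathered}
\|\vt_n\|\le\beta_n,\qquad |\vt_n(t)|\le\pi\beta_n/\sqrt3\le\delta,\qquad \|\vt_n^h\|\le e_n/2,\\
|\av{q^2\vt_n^h}|\le e_n/\sqrt8,\qquad |\av{q(\vt_n^h)^2}|\le e_n^2/\sqrt{18}.
\end{gathered}
\end{equation}
In particular $\frac23a_n\le\psi_n\le\frac43a_n$ and $\psi_n\le\pi/4$. In this range the absolute row sums of $V''$ are at most $4.125K_s+6K_\theta\le\bar K$. Leibniz' rule applied to $\frac12K_s\sum(\nabla y_n)^2$ bounds the higher derivatives. For $\sum1/r_i=1$ we obtain
\begin{equation}\label{eq:V}
|\av{V^{(l)}[\xi_1,\dots,\xi_l]}|\le C_l\prod_i|\xi_i|_{r_i},\qquad C_2=\bar K,\quad C_3=16K_sy_+,\quad C_4=32K_s .
\end{equation}
Next, $V(a)=\frac12K_s|\nabla d|_2^2+3K_\theta|a-\phi_0|_2^2-\frac12K_\theta|\nabla a|_2^2$. Since $|a_n-\phi_0|\ge|d_n|/\cos a_-$ and $|\nabla a_n|\le|\nabla d_n|/\cos a_+$, we have
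\begin{equation}\label{eq:coer}
V(a)\ge\tfrac12K_*\big(d,(m-\Delta)d\big),\qquad V_-\ge\frac{K_*(s-\sin a_-)^2}{2G_0}.
\end{equation}
The second bound holds because $G_0$ is the diagonal entry of $G=(m-\Delta)^{-1}$ on $\mathbb Z$. On a ring, $G$ has positive entries and its diagonal is at least $G_0$.

\subsection{The penalized action}
Consider a ring of $N$ sites, where $N/2$ is a large prime. Then $\lambda$ is not an eigenvalue of $-\Delta$. For $\sigma\in\mathbb R^N$ put $p_n=\sigma_n+\sigma_{n-1}$ and
\[
\J(a,\sigma,\vt)=\frac{|\nabla\sigma|_2^2}{2\lambda}-\frac{|\sigma|_2^2}{2}+(p,g^1)+\frac12(g^h,\mathcal Kg^h)-\frac\mu2\sum\beta_n^2+\av{V(a+\vt)} .
\]
The operator $\mathcal K$ acts on the harmonics $j\ge2$ with symbol $4j^2\lambda\cos^2\frac k2/(j^2\lambda-4\sin^2\frac k2)$. Since $\omega>1$, we have $0\le\mathcal K\le4$. A critical point of $\J$ solves \eqref{eq:red} with $f=pq+\mathcal Kg^h$, and $\sigma=D^1$ satisfies
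\begin{equation}\label{eq:sigma}
(\lambda+\Delta)\sigma_n=\lambda(g_n^1+g_{n+1}^1).
\end{equation}

Fix a small $\varepsilon>0$. Let $\Pi:\mathbb R\to(a_-,a_+)$ be smooth and equal to the identity on $[a_-+\varepsilon,\phi_0]$, with $0<\Pi'\le1$ and $\Pi'(\pm\infty)=0$. Let $\Theta$ be smooth and convex on $[0,\beta^4)$, zero on $[0,\beta^4-\varepsilon]$, and unbounded. For $\hat a,\sigma\in\mathbb R^N$ and even zero-mean $\vt_n\in H^1$ with $B<\beta$, define
\[
\hat\J=\J(a,\sigma,\vt)+|\hat a-a|_2^2-\Theta(B^4),\qquad a_n=\Pi(\hat a_n).
\]

\begin{lemma}\label{lem:link}
The functional $\hat\J$ has a critical value in $(0,V^*]$.
\end{lemma}

\begin{proof}
Taylor's formula and \eqref{eq:el} give
\[
|g_n^1-z_nb_n|\le0.373\beta_ne_n+0.43y_+\beta_n^3\le\beta(0.4e_n+0.02|b_n|).
\]
Comparing $g_n$ with its value at $a_n+b_nq$ gives $\|g_n^h\|\le\frac12y_+e_n+0.613b_n^2$. By \eqref{eq:V},
\[
\av{V(a+\vt)}\le V(a)+\tfrac12V''(a)[b,b]+\tfrac18\bar KE^2+5K_sy_+\beta\sum\beta_n^2 .
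\]
It follows that
\begin{align*}
\J\le{}&V(a)+\frac{|\nabla\sigma|_2^2}{2\lambda}-\frac{|\sigma|_2^2}{2}+(zp,b)+\frac12V''(a)[b,b]-\frac\mu2|b|_2^2-\frac{M'}2E^2\\
&+\beta\sum\big[(0.4|p_n|+1.23y_+|b_n|)e_n+0.02|p_nb_n|+(0.04+5K_sy_+)b_n^2\big].
\end{align*}
Take $d=\tau d^*$ with $0\le\tau\le1$. Then $V(a)\le V^*$ and
\[
V''(a)[b,b]\le K_s|\nabla(b\cos a)|_2^2+(6K_\theta+K_ss|\Delta d^*|_\infty)|b|_2^2 .
\]
Maximize over $e_n$ and bound the cross terms between $p_n$ and $b_n$ by $2|xy|\le x^2+y^2$. This produces the last term of $Q$ and leaves
\[
(zp,b)-\frac{\mu'}2|b|_2^2+\frac{K_s}2|\nabla(b\cos a)|_2^2\le\frac{|zp|_2^2}{2\mu'}+\frac{K_s|\nabla(zp\cos a)|_2^2}{2\mu'(\mu'-4K_s)} .
\]
For this inequality, write $b=zp/\mu'+b'$, use $|\nabla(b'\cos a)|_2\le2|b'|_2$, and maximize over $|b'|_2$.

Let $\Gamma$ be the path in the variables $(\hat a,\sigma)$ that first runs from $d=0$ to $d=d^*$ with $\sigma=0$, and then from $\sigma=0$ to a large multiple of $\sigma^*$. We have shown that, for all $\vt$, $\hat\J\le V^*$ over $\Gamma$ and $\hat\J\le0$ over both of its endpoints.

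Now restrict to the subspace $\vt=s(\mu-A)^{-1}p\,q$, noting that $\kappa>0$ implies $\mu>A$. There the Hessian of $\J$ at the rest state has the symbol $A$ in the variable $a$ and $-P/(\lambda(\mu-A))$ in the variable $\sigma$. Both are positive, so $\hat\J>0$ on a small sphere $\Sigma$ in this subspace. Consider the maps $h:\Sigma\to\{\hat\J>0\}$ that are homotopic to the inclusion within $\{\hat\J>0\}$. The projection of $h$ to the variables $(\hat a,\sigma)$ has degrees one and zero about the two endpoints of $\Gamma$, so it meets $\Gamma$. Hence
\[
0<J_*:=\sup_h\min_\Sigma\hat\J\circ h\le V^* .
\]

Along a Palais-Smale sequence, $\sigma$ is bounded because $\lambda+\Delta$ is invertible and $g$ is bounded. The equation for $\hat a$ then bounds $\hat a$, and the level bounds $\Theta$, so $B$ stays away from $\beta$. Along a subsequence, $\vt$ converges uniformly and the numbers
\begin{equation}\label{eq:mun}
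\mu_n=\mu+4\Theta'(B^4)\beta_n^2\ge\mu
\end{equation}
converge. The equation for $\vt$ shows that $\mu_n\ddot\vt_n$ converges in $H^{-1}$, so $\vt$ converges in $H^1$.

If $J_*$ were not critical, the ascending pseudo-gradient flow \cite{Rabinowitz86} would therefore carry $\{\hat\J\ge J_*-\varepsilon'\}$ into $\{\hat\J\ge J_*+\varepsilon'\}$ for some $\varepsilon'>0$. This flow has bounded speed. It cannot reach $B=\beta$, because $\Theta$ is bounded wherever $\hat\J>0$ and $(\hat a,\sigma)$ is bounded. This contradicts the definition of $J_*$.
\end{proof}

\subsection{The static energy}
\begin{lemma}\label{lem:level}
At a critical point, $\hat\J\ge V(a)-\gamma B^4$.
\end{lemma}

\begin{proof}
We subtract from $\hat\J$ its vanishing derivative in the direction $(0,\sigma/2,\xi)$. Here
\[
\xi_n=\Xi_n+\epsilon_nq,\qquad \Xi_n=\tfrac12b_nq+\vt_n^h,
\]
and $\epsilon_n$ is chosen so that $\av{qy_n\xi_n}=\frac12g_n^1$. With this choice all terms containing $\sigma$ cancel.

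We first bound $\epsilon_n$. By \eqref{eq:box}, $\beta\le0.205z_n$. Hence $\av{q^2y_n}=\av{y_n}+\av{y_n\cos2t}\ge z_n-0.38\beta\ge0.92z_n$. Also $y_n\le\frac43z_n$ and $\|\Xi_n\|\le\beta_n/2$. Taylor's formula gives
\[
\epsilon_n\av{q^2y_n}=-\cos a_n\big[b_n\av{q^2\vt_n^h}+\tfrac34\av{q(\vt_n^h)^2}\big]+R_n,
\]
where $|R_n|\le\frac43z_n\av{|q|(\frac1{12}|\vt_n|^3+\frac12\vt_n^2|\Xi_n|)}\le1.1401z_n\beta_n^3$. By \eqref{eq:el} the bracket is at most $\sqrt{5/32}\,\beta_ne_n$ in absolute value. Thus
\begin{equation}\label{eq:eps}
|\epsilon_n|\le\beta_n\big(0.43e_n/z_n+1.24\beta_n^2\big)\le\beta_n/10,\qquad |\epsilon|_{4/3}\le B\big(0.43E/\sin a_-+1.24B^2\big).
\end{equation}

We now estimate the remaining contributions. Since $\av{\dot\vt_n\dot\xi_n}=\frac12b_n^2+e_n^2+\epsilon_nb_n\ge0.4\beta_n^2$, the penalties contribute at least $1.6B^4\Theta'-\Theta\ge0$. The kinetic term contributes $\frac\mu2E^2+\mu(\epsilon,b)$.

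The term with $\mathcal K$ contributes
\[
\tfrac12(g^h,\mathcal Kg^h)-((y\xi)^h,\mathcal Kg^h)\ge-2|(y\xi)^h|_2^2\ge-2\big(\tfrac12y_+E+0.6B^2\big)^2 .
\]
Here we used $|\xi_n^1|\le0.6\beta_n$ and $\|(y_nq)^h\|\le(|y_n^1|+\|\dot y_n^h\|)/\sqrt2\le\beta_n$.

Finally, expand $\av{V(a+\vt)-V'(a+\vt)\xi}$ about $a$. The constant term is $V(a)$, and the linear terms have zero mean. The quadratic terms equal
\[
-\tfrac12\av{V''[\vt^h,\vt^h]}-V''[b,\epsilon]\ge-\tfrac18\bar KE^2-\bar KB|\epsilon|_{4/3}.
\]
The cubic terms equal $\av{V'''[\vt,\vt,\zeta q-\frac13\vt^h]}$ with $\zeta=-b/12-\epsilon/2$, so $|\zeta_n|\le0.134\beta_n$. Because $\av{q^3}=0$, they can be written as
\[
\av{V'''[\vt+bq,\vt^h,\zeta q]}-\tfrac13\av{V'''[\vt,\vt,\vt^h]} .
\]
Interpolation between the mean square and the maximum gives $|\vt|_4\le1.35B$ and $|\xi|_4\le1.1B$, and $\av{q^4}^{1/4}\le1.11$. By \eqref{eq:V}, the cubic terms are then at most $8K_sy_+B^2E$ in absolute value. The remainder is at most $C_4(\frac1{24}|\vt|_4^4+\frac16|\vt|_4^3|\xi|_4)\le19K_sB^4$.

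Adding these contributions and using \eqref{eq:eps}, we find
\[
\hat\J\ge V(a)+\tfrac12ME^2-LB^2E-\big(\gamma-L^2/(2M)\big)B^4\ge V(a)-\gamma B^4 .\qedhere
\]
\end{proof}

\subsection{The mean torque}
The next lemma shows that every oscillation forces a static deformation.

\begin{lemma}\label{lem:torque}
At a critical point with $a_n\ge a_-+\varepsilon$ for all $n$, we have $a_n\le\phi_0$ and $V(a)\ge\frac12K_*G_0\kappa^2B^4$.
\end{lemma}

\begin{proof}
Here $\hat a_n\ge a_n$. The equations for $\hat a_n$ and $\vt_n$ therefore say that $\mu_n\ddot\psi_n+f_ny_n+\partial_nV$ is a nonpositive constant. Divide by $y_n$ and average. The axial force drops out because $\av{f_n}=0$. With $v_n=\|\dot\psi_n/y_n\|$, integration by parts and \eqref{eq:mun} give
\[
\mu\cos(a_++\delta)\,v_n^2\le-\av{\partial_nV/y_n}.
\]
Convexity of $\arcsin$ gives $\Delta\theta_n\ge\Delta y_n/\cos\psi_n$ and $\theta_n\ge(y_n-s)/c$. Hence
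\[
-\partial_nV\le\tilde K(\psi_n)\Delta y_n+6K_\theta(s-y_n)/c .
\]
Put $w_n=\tilde K(\psi_n)/y_n$ and $\hat d_n=s-\|y_n\|$. The bound $\av{w_ny_{n\pm1}}\le\|w_n\|\|y_{n\pm1}\|$ yields
\begin{equation}\label{eq:kap}
\mu\cos(a_++\delta)\,v_n^2\le-\|w_n\|\Delta\hat d_n+\frac{6K_\theta}c\av{1/y_n}\hat d_n+2\mathcal E_n+\frac{6K_\theta}c\mathcal E_n',
\end{equation}
where $\mathcal E_n=\|w_n\|\|y_n\|-\av{\tilde K(\psi_n)}$ and $\mathcal E'_n=\|1/y_n\|\|y_n\|-1$ involve a single site.

To bound these errors, drop the index and let $\rho=\log y-\frac12\log\tilde K$. We have $\max y\le2\min y$ and $|\tilde K'/\tilde K|\le1.041\tan\psi$. So $\rho$ varies by at most $0.8$, and $|\dot\rho|\le1.08|\dot\psi/y|$. Also $\sinh^2x\le1.24x^2$ for $|x|\le0.8$. Averaging over two times $t,t'$ and applying Wirtinger's inequality, we get
\begin{align*}
2\av{\tilde K}\mathcal E\le\|w\|^2\|y\|^2-\av{\tilde K}^2&=2\av{\av{\tilde K(\psi(t))\tilde K(\psi(t'))\sinh^2(\rho(t)-\rho(t'))}}\\
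&\le4.96K_s\av{\tilde K}\|\dot\rho\|^2 .
\end{align*}
Thus $\mathcal E\le2.893K_sv^2$. The same argument with $\tilde K$ replaced by $1$ gives $\mathcal E'\le2.48v^2$. The last two terms of \eqref{eq:kap} therefore total at most $6K_sv_n^2$.

By Jensen's inequality, $\|y_n\|\ge z_n$ and $\av{\tilde K}\le K_s\cos a_n$. Hence $\|w_n\|\le K_s(\cos a_n+3v_n^2)/z_n$. Moreover $v_n\ge\beta_n/\sin(a_n+\delta)$. Dividing \eqref{eq:kap} by $\|w_n\|$, we obtain
\[
-\Delta\hat d_n+m_n\hat d_n\ge F_n:=\kappa\beta_n^2,\qquad 0<m_n\le m .
\]
At a minimum of $\hat d$ this gives $\hat d\ge0$. We may then replace $m_n$ by $m$, so that $d\ge\hat d\ge GF\ge0$. Consequently
\[
\big(d,(m-\Delta)d\big)\ge2(d,F)-(F,GF)\ge(F,GF)\ge G_0\kappa^2B^4,
\]
and \eqref{eq:coer} completes the proof.
\end{proof}

\subsection{Removal of the penalties and the infinite chain}\label{sec:limit}
\begin{proof}[Proof of Proposition~\ref{prop}]
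By Lemmas~\ref{lem:link} and \ref{lem:level}, there is a critical point with $\hat\J>0$ and $V(a)\le V^*+\gamma\beta^4$. For small $\varepsilon$ and large $N$ it satisfies $a_n\ge a_-+\varepsilon$ for all $n$. Otherwise a shifted pointwise limit as $\varepsilon\to0$ and $N\to\infty$ would give $V_-\le V^*+\gamma\beta^4$. Lemma~\ref{lem:torque} and \eqref{eq:crit} then give $a_n\le\phi_0$ and $B^4<\beta^4-\varepsilon$. Both penalties are inactive, and we have a nonzero solution of \eqref{eq:red} on the ring.

The conditions $\omega>1$ and $M>0$ imply $P(k,2\omega)>0$, so Lemma~\ref{lem:lin} applies. After a shift, $\max_t|\theta_0|>\eta$. The sequences $a-\phi_0$ and $(\beta_n)$ are bounded in $\ell^2$ and $\ell^4$, respectively, uniformly in $N$. The sequence $(\|f_n^h\|)$ is bounded in $\ell^4$ because the kernel of $\mathcal K$ decays exponentially, uniformly in $j$. So is $p$, by the first harmonic of the angular equation,
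\[
\av{q^2y_n}p_n=\mu b_n-\av{q(f_n^hy_n+\partial_nV)} .
\]
Along a subsequence $N\to\infty$, each $\theta_n$ converges uniformly and each $f_n$ converges weakly. The limit is a nonzero solution of \eqref{eq:red} that obeys the same bounds. It decays exponentially by Lemma~\ref{lem:lin}(ii).

Suppose that $\theta$ had period $2\pi/j$ with $j\ge2$. Then $b=g^1=0$, so $(\lambda+\Delta)p=0$ and $p=0$. Testing the angular equation with $\vt$ gives $\mu E^2\le(y_+^2+\bar K/4)E^2$, so $E=0$. The solution would then be static and hence zero. The period is therefore minimal.
\end{proof}

\section{Breathers across the band gap}\label{sec:gap}
\subsection{Small bending stiffness}
\begin{theorem}\label{th:gap}
Fix $\alpha$, $K_s>0$ and $\phi_0\in(0,\pi/4)$. Let $\omega_0$ satisfy
\begin{equation}\label{eq:w0}
1\le\omega_0<\min\{2,2\alpha s\},\qquad \omega_0^2>\alpha^2\max\{s^2+1.05K_s,\ 6K_s/c\}.
\end{equation}
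There is $K_0>0$ such that, for $0<K_\theta<K_0$, the chain has an exponentially localized DB at every frequency $\omega\in(\omega_0,\omega_{\rm op})$.
\end{theorem}

For $\alpha$, $K_s$ and $\phi_0$ as in \eqref{eq:exp}, the right side of the last inequality is less than $0.7$. We may then take $\omega_0=1$, which is where the second harmonic meets the optical band. The theorem allows the bottom of that band to be at either $k=0$ or $k=\pi$.

\begin{proof}
All limits are taken as $K_\theta\to0$. Define
\[
\mathcal V(z)=2\sqrt{6K_sK_\theta}\int_z^s(\phi_0-\arcsin x)\,dx .
\]
We use the argument of Modica and Mortola \cite{MM77}. The inequality between the arithmetic and geometric means gives $V(a)\ge(1-o(1))\sqrt{6K_sK_\theta}\sum|a_n-\phi_0||\nabla z_n|$. Each summand differs from the corresponding integral by $O(|\nabla z_n|^2)$, and these errors contribute $o(V)$. Hence
\begin{equation}\label{eq:MM}
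V(a)\ge(1-o(1))\,\mathcal V\big(\inf_nz_n\big),
\end{equation}
uniformly over sequences on $\mathbb Z$ that tend to $\phi_0$ and lie in a compact subset of $(0,\pi/2)$.

Choose $a_-$ and $z_0$ with $0<\sin a_-<z_0<\omega_0/(2\alpha)$, take $a_+$ close to $\phi_0$, and put $\beta=K_\theta^{1/5}$. By \eqref{eq:w0}, $M$ and $\kappa$ are bounded below by positive constants and $\gamma$ is bounded, uniformly in $\omega$. Also $K_*$ has a positive limit and $G_0$ is of order $K_\theta^{-1/2}$.

Let $Z$ solve $Z'=\sqrt{6/K_s}\,(\phi_0-\arcsin Z)$ with $Z(0)=z_0$. Take $z_n^*=Z(\sqrt{K_\theta}\,(|n|-\ell)_+)$, replaced by $s$ for very large $|n|$. For fixed $\ell$ we have $V^*=(1+o(1))\mathcal V(z_0)$ and $\mu'=\mu-o(1)$. Let $\sigma^*$ be a tent function that spans the plateau, with $p^*$ supported in $|n|\le\ell$. At $\omega=\omega_0$,
\[
Q\le\big(2\alpha^2z_0^2/\omega_0^2-\tfrac12+O(\ell^{-2})+o(1)\big)|\sigma^*|_2^2 .
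\]
For large $\ell$ the pair is thus binding at $\omega_0$, and hence at all larger frequencies. Finally, $\gamma\beta^4=o(K_\theta^{1/2})$, the quantity $G_0\beta^4$ is of order $K_\theta^{3/10}$, and $V_-\ge(1-o(1))\mathcal V(\sin a_-)$ by \eqref{eq:MM}. So \eqref{eq:crit} holds.
\end{proof}

\subsection{The experimental parameters}
\begin{theorem}\label{th:exp}
For the parameters \eqref{eq:exp}, the chain has an exponentially localized DB at every frequency $1.35\le\omega<\omega_+(0)=1.5790\ldots$
\end{theorem}

\begin{proof}
Here $0.5625\le\mu<0.77$, $s=0.43837\ldots$ and $c=0.89879\ldots$ Take $\beta=1/20$, $\sin a_-=0.275$ and $a_+=0.454$. Then \eqref{eq:box} holds, $y_+<0.5182$ and $\cos(a_++\delta)>0.8552$.

The constant $\gamma$ is convex in $\mu$. At $\mu=0.5625$ we have $M>0.2729$, $L<1.716$ and $\gamma<7.3$. At $\mu=0.77$ we have $M>0.48$, $L<2.05$ and $\gamma<6.6$. So $\gamma<7.3$ throughout.

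The function $\cot a\,\sin^2(a+\delta)$ increases on $[a_-,a_+]$, because $\sin2a-\tan(a+\delta)$ is concave and positive at both ends. It is therefore less than $0.551$, and
\[
\kappa>\frac{0.361}{0.02\,(0.551+0.0273)}>31.2 .
\]
Moreover $m=0.0591\ldots$, $2.04<G_0<2.05$ and $K_*>0.01646$. With \eqref{eq:coer} this gives
\begin{equation}\label{eq:num}
\tfrac12K_*G_0\kappa^2\beta^4>1.02\times10^{-4},\qquad V_->1.07\times10^{-4}.
\end{equation}

Take $\sigma_n^*=(2/3)^{|n|}$, and $d_n^*=d_{1-n}^*=0.1\,(0.8)^{n-1}$ for $n\ge1$. The final inequalities below are strict, so they survive a cutoff at large $|n|$. We have $|\Delta d^*|_\infty=0.02$, $M'>0.267$ and $\mu'>0.54$. Summing geometric series,
\[
|\sigma^*|_2^2=2.6,\quad |\nabla\sigma^*|_2^2=0.4,\quad |p^*|_2^2=10,\quad
|z^*p^*|_2^2=10\Big(s^2-\frac{5s}{29}+\frac{5}{644}\Big)<1.244 .
\]
Moving away from the center, consecutive terms of $z^*p^*\cos a^*$ have ratio in $[\frac23,1]$. Hence $|\nabla(z^*p^*\cos a^*)|_2^2\le\frac19|z^*p^*|_2^2$, and
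\[
Q<0.11-1.3+0.931\times1.244+0.02<0 .
\]
Finally, $|a_n^*-\phi_0|\le d_n^*/c$ gives
\[
V^*\le0.01\Big(\frac{K_s}9+\frac{6K_\theta}{0.36\,c^2}\Big)<5.32\times10^{-5}.
\]
Thus $V^*+\gamma\beta^4<9.9\times10^{-5}$, and \eqref{eq:num} gives \eqref{eq:crit}.
\end{proof}

\subsection{Symmetric breathers and the energy-frequency relation}
\begin{theorem}\label{th:law}
In the setting of Theorem~\ref{th:gap}, fix $\omega\in(\omega_0,\min\{2,2\alpha s\})$. For small $K_\theta$ there are a site-centered DB ($\theta_{-n}=\theta_n$) and a bond-centered DB ($\theta_{1-n}=\theta_n$) of frequency $\omega$. Both are exponentially localized, and as $K_\theta\to0$ both satisfy
\begin{equation}\label{eq:law}
\min_{n,t}\sin(\phi_0+\theta_n(t))\to\frac\omega{2\alpha},\qquad
\frac{H}{\sqrt{6K_sK_\theta}}\to\frac1{\cos^2\phi_0}\bigg(\sqrt{1-\frac{\omega^2}{4\alpha^2}}-\cos\phi_0\bigg).
\end{equation}
\end{theorem}

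\begin{proof}
Put $z_*=\omega/(2\alpha)$ and $d_*=s-z_*$. The functional $\hat\J$ is invariant under each of the two reflections. We may therefore carry out the construction on rings within either symmetry class, centering the trial pair accordingly. Letting $z_0\uparrow z_*$ slowly in the proof of Theorem~\ref{th:gap}, we obtain symmetric ring solutions with
\begin{equation}\label{eq:up}
B\le K_\theta^{1/5},\qquad V(a)\le(1+o(1))\mathcal V(z_*).
\end{equation}

\emph{The core angle.} Consider any DB obtained from these solutions as in Sec.~\ref{sec:limit}, and let $S^2=\sum\beta_n^2$. In the norm $|\cdot|_2$, the oscillating part of the angular equation reads
\[
\mu\ddot\vt+zf+V''(a)\vt=o(|f|_2+S).
\]
Since $|f^h|_2=O(S)$, its first harmonic gives $|p|_2=O(S)$. Also $g-\av g=z\vt+o(S)$. Testing with $\vt^h$ and using $M>0$ gives $E=o(S)$, and so $f^h$ and $D^h$ are $o(S)$.

By \eqref{eq:up}, $|\nabla z|_\infty\to0$. Hence $V''(a)=W+o(1)$, where $W=K_s\cos a\,(-\Delta)\cos a$ and $0\le W\le4K_s<\mu$. Thus $zp=(\mu-W)b+o(S)$. It follows that $|p|_2$ is comparable to $S$ and that $(p,g^1)\ge|zp|_2^2/\mu-o(S^2)$. Test \eqref{eq:sigma} with $\sigma$ and use $4|\sigma|_2^2=|p|_2^2+|\nabla\sigma|_2^2$. This gives
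\begin{equation}\label{eq:conc}
\frac1\mu\sum(z_n^2-z_*^2)p_n^2+\Big(\frac1\lambda-\frac14\Big)|\nabla\sigma|_2^2\le o(S^2).
\end{equation}
In particular $\min z_n\le z_*+o(1)$. Together with \eqref{eq:MM} and \eqref{eq:up}, this shows that
\begin{equation}\label{eq:core}
\min z_n\to z_*,\qquad V(a)=(1+o(1))\mathcal V(z_*).
\end{equation}
Since $\sup|\vt|\to0$, the first limit in \eqref{eq:law} follows.

\emph{The symmetry.} As $N$ is even, the two centers of reflection on the ring are both sites or both bonds. Suppose that a site with $\max_t|\theta_n|>\eta$ receded from both centers as $N\to\infty$. This site and its mirror image would produce two DBs, each obeying \eqref{eq:core}. By Fatou's lemma this contradicts \eqref{eq:up} for small $K_\theta$. The limit taken about one of the centers is therefore nonzero and symmetric.

\emph{The energy.} By \eqref{eq:conc} and \eqref{eq:core}, both $\nabla\sigma$ and $(z-z_*)p$ are $o(S)$. Hence $Wp=o(S)$, $b=z_*p/\mu+o(S)$ and $\nabla b=o(S)$. Also $|\sigma|_2^2=(\mu+o(1))S^2$ and $|\dot u|_2=o(S)$. Averaging \eqref{eq:H} gives
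\begin{equation}\label{eq:HS}
2c^2H=V(a)+(\mu+o(1))S^2 .
\end{equation}
To find $S$, let $h(\tau)$ be the value of $V$ at the static configuration whose sines are $s-(1+\tau)d_n$. Average the angular equation and test it with $d/\cos a$. The term $V'''(a)[b,b,d/\cos a]$ is $o(S^2)$, because each term of its Leibniz expansion contains $\nabla z$ or $\nabla(b\cos a)$. We obtain
\[
h'(0)=\sum d_np_nb_n+o(S^2)=(\mu d_*/z_*+o(1))S^2 .
\]
On the other hand, \eqref{eq:MM} gives $h(\tau)\ge(1-o(1))\mathcal V(z_*-\tau d_*)$ for small $\tau$ of either sign. At $\tau=0$ there is asymptotic equality by \eqref{eq:core}, and $h''=O(K_\theta^{1/2})$. Letting first $K_\theta\to0$ and then $\tau\to0^\pm$, we find $h'(0)=-(1+o(1))d_*\mathcal V'(z_*)$. So $\mu S^2=-(1+o(1))z_*\mathcal V'(z_*)$. The second limit in \eqref{eq:law} now follows from \eqref{eq:HS} and the identity $\mathcal V(z)-z\mathcal V'(z)=2\sqrt{6K_sK_\theta}\,(\sqrt{1-z^2}-c)$.
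\end{proof}

When $\alpha s<1$, the limiting rotation and energy in \eqref{eq:law} vanish at the band edge $\omega=2\alpha s$. When $\alpha s>1$, they stay positive at the band edge $\omega=2$, in agreement with Theorem~\ref{th:threshold}.

\section{Concluding remarks}\label{sec:concl}
We have proved that the infinite metamaterial chain supports gap breathers of finite amplitude on whole intervals of frequencies. For small bending stiffness they consist of a weak oscillation trapped in a static deformation of order one, and their core angle and energy are given by \eqref{eq:law}. At the $k=\pi$ lower edge of the optical band we have established a positive threshold in amplitude and energy.

Several findings of \cite{Duran22} remain unproved. At $K_\theta=1.5\times10^{-4}$ our constants do not cover $1<\omega<1.35$; we obtain that range only for smaller $K_\theta$. For the stiffer hinges with $K_\theta=0.01$ we prove the threshold but not existence. We have not shown that the solutions form continuous branches, and we have not studied their stability, period doubling or snaking. The limit $K_\theta\to0$, in which the static core is known explicitly, seems a natural setting for the first three of these questions.

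\begin{thebibliography}{99}
\bibitem{Arioli19} G. Arioli and H. Koch. Some breathers and multi-breathers for FPU-type chains. arXiv:1809.04311.
\bibitem{Aubry98} S. Aubry. Discrete breathers in anharmonic models with acoustic phonons. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 68:381--420, 1998.
\bibitem{AKK01} S. Aubry, G. Kopidakis and V. Kadelburg. Variational proof for hard discrete breathers in some classes of Hamiltonian dynamical systems. \emph{Discrete Contin. Dyn. Syst. B}, 1:271--298, 2001.
\bibitem{Bertoldi17} K. Bertoldi, V. Vitelli, J. Christensen and M. van Hecke. Flexible mechanical metamaterials. \emph{Nat. Rev. Mater.}, 2:17066, 2017.
\bibitem{Demiquel22} A. Demiquel, V. Achilleos, G. Theocharis and V. Tournat. Modulation instability in nonlinear flexible mechanical metamaterials. arXiv:2211.08531.
\bibitem{Demiquel24} A. Demiquel, V. Achilleos, G. Theocharis and V. Tournat. Envelope vector solitons in nonlinear flexible mechanical metamaterials. arXiv:2406.09871.
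\bibitem{Deng18} B. Deng, P. Wang, Q. He, V. Tournat and K. Bertoldi. Metamaterials with amplitude gaps for elastic solitons. \emph{Nat. Commun.}, 9:3410, 2018.
\bibitem{Dorignac05} J. Dorignac and S. Flach. Isochronism and tangent bifurcation of band edge modes in Hamiltonian lattices. arXiv:nlin/0411031.
\bibitem{Duran22} H. Duran, J. Cuevas-Maraver, P. G. Kevrekidis and A. Vainchtein. Discrete breathers in a mechanical metamaterial. arXiv:2207.13968.
\bibitem{James04} G. James and P. Noble. Breathers on diatomic Fermi-Pasta-Ulam lattices. \emph{Physica D}, 196:124--171, 2004.
\bibitem{Kapitza51} P. L. Kapitza. Dynamic stability of a pendulum with an oscillating point of suspension. \emph{Zh. Eksp. Teor. Fiz.}, 21:588--597, 1951.
\bibitem{Livi97} R. Livi, M. Spicci and R. S. MacKay. Breathers on a diatomic FPU chain. \emph{Nonlinearity}, 10:1421--1434, 1997.
\bibitem{MacKay94} R. S. MacKay and S. Aubry. Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators. \emph{Nonlinearity}, 7:1623--1643, 1994.
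\bibitem{MM77} L. Modica and S. Mortola. Un esempio di $\Gamma^-$-convergenza. \emph{Boll. Un. Mat. Ital. B}, 14:285--299, 1977.
\bibitem{Pankov06} A. Pankov. Gap solitons in periodic discrete nonlinear Schr\"odinger equations. \emph{Nonlinearity}, 19:27--40, 2006.
\bibitem{Rabinowitz86} P. H. Rabinowitz. \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}. American Mathematical Society, 1986.
\end{thebibliography}
\end{document}
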